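\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rel}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Arb}{Arb}

\title{Positive Bergman Complexes, Real Arrangements, and Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Ardila, Reiner and Williams showed that the positive Bergman complex of a Coxeter arrangement is dual to a graph associahedron. We determine how far this extends to other real arrangements. The same statement holds for all simplicial arrangements. The complex remains dual to a polytope for every simple region, for every cographic arrangement, and for every arrangement of at most $r+2$ hyperplanes in $\R^r$. However, it is not always dual to a polytope. We give a counterexample with $r+3$ hyperplanes, so the bound $r+2$ is optimal, and another which is a subarrangement of a Coxeter arrangement of type $A$.

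\section{Introduction}

This paper concerns the positive Bergman complex of a region of a real hyperplane arrangement, and the question of whether this sphere is the boundary of a convex polytope.

The \emph{Bergman complex} $\B(M)$ of a matroid $M$, introduced by Sturmfels \cite{St}, is a subcomplex of the boundary of the polar of the matroid polytope. Its cells are called \emph{coarse} cells, and they need not be simplices. Ardila and Klivans \cite{AK} triangulated it by flags of flats, and Feichtner and Sturmfels \cite{FS} by nested sets.

An acyclic orientation of $M$ selects a subcomplex $\B^+(M)$, the \emph{positive Bergman complex}. Ardila, Klivans and Williams \cite{AKW} proved that it is a sphere. For Coxeter arrangements, Ardila, Reiner and Williams \cite{ARW} proved that this sphere is dual to the \emph{graph associahedron} \cite{CD} of the Coxeter diagram, and that in the finite case $\B(M)$ is the nested set complex.

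For general real arrangements, polytopality is known after subdividing. Mantovani, Padrol and Pilaud \cite{MPP} realized the triangulations of $\B^+(M)$ by nested sets as duals of polytopes called \emph{acyclonestohedra}, which include Galashin's poset associahedra \cite{Ga}. This says nothing about the coarse cells unless they happen to be nested sets. Here $\B^+(M)$ always carries its coarse cells, as in \cite{ARW}.

Let $\A$ be a finite, central, essential and irreducible arrangement of $n$ hyperplanes in a real vector space of dimension $r\ge2$. Fix a region $R$, and let $M$ be the resulting oriented matroid. If $R$ is simplicial, let $\Gamma_R$ be the graph on the walls of $R$ in which two walls are adjacent when their intersection lies on a third hyperplane. Our first result removes the group from the theorems of \cite{ARW}.

\begin{theorem}\label{T1}
If all regions of $\A$ are simplicial, then $\B^+(M)$ is dual to the graph associahedron of $\Gamma_R$, and $\B(M)$ is the nested set complex of $M$.
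\end{theorem}

This follows quickly from \cite{FS} and known properties of simplicial arrangements \cite{CM}. The main part of the paper deals with arbitrary arrangements, where one would like to say that $\B^+(M)$ is always dual to some polytope.

\begin{theorem}\label{T2}
The complex $\B^+(M)$ is dual to a polytope in each of the following cases.
\begin{enumerate}
\item[(a)] $R$ is a cone over a simple polytope or, more generally, every connected positive flat is simplicial or unsplit (Definition~\ref{split}).
\item[(b)] $\A$ is cographic, so that $R$ is the cone of positive circulations on a strongly connected digraph. The polytope is the Minkowski sum, over all roots, of the arborescence polytopes of the digraph.
\item[(c)] $n\le r+2$.
\item[(d)] $r\le4$.
\end{enumerate}
\end{theorem}

In particular, by (b), the conclusion holds for the graphic arrangement of every $2$-connected planar graph. Part (a) contains the two cases that could be read off from earlier work: simplicial regions \cite[Sections 3 and 4]{FS}, and regions for which $\B^+(M)$ is a nested set complex \cite{MPP}. Part (d) is Steinitz's theorem.

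The statement for all arrangements is nevertheless false.

\begin{theorem}\label{T3}
The complex $\B^+(M)$ is not dual to any polytope in the following cases.
\begin{enumerate}
\item[(a)] $\A$ consists of the $30$ coordinate hyperplanes in the $27$-dimensional space of vectors $(y_{ij}^+,y_{ij}^-)_{1\le i<j\le 6}$ with
\[
\sum_{i<j}(y_{ij}^+-y_{ij}^-)(x-i)(x-j)=0\quad\text{in }\R[x],
\]
and $R$ is the region where all coordinates are positive.
\item[(b)] $\A$ is the graphic arrangement of the graph obtained from $K_m$, $m\ge13$, by subdividing each edge once, and $R$ is the region where $x_{ij}>x_i$ and $x_{ij}>x_j$ for all edges $ij$.
\end{enumerate}
\end{theorem}

Thus the bound in Theorem~\ref{T2}(c) cannot be raised, and ``cographic'' cannot be replaced by ``graphic'' in Theorem~\ref{T2}(b). The region in Theorem~\ref{T3}(b) is an order cone, so in that case $\B^+(M)$ is a non-polytopal coarsening of the dual of a poset associahedron. We do not determine the least rank of a counterexample; see Remark~\ref{open}.

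\section{The positive Bergman complex of a region}\label{S2}

We recall here the facts that we need about $\B^+(M)$, and translate them to the dual matroid.

Index the hyperplanes by a set $E$, allowing repetitions, and choose defining forms $\ell_e\in V^*$ which are positive on $R\subset V$. The matroid $M$ is connected, and we write $r(F)$ for the rank of $F\subseteq E$. A \emph{positive flat} is a set $\{e:\ell_e(x)=0\}$ with $x$ in the closure of $R$. Equivalently, it is the set of forms lying in a face of the cone $C_M$ spanned by the $\ell_e$.

For $z\in\R^E$ put $z(F)=\sum_{e\in F}z_e$. The matroid polytope $P_M$ is the convex hull of the indicator vectors of the bases. A flag $\F$ of subsets defines the face of $P_M$ on which $z(F)=r(F)$ for all $F\in\F$, and every face arises in this way. Call a face \emph{positive} if it is defined by a flag of positive flats. The polytope $P_M$ itself is positive.

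\begin{theorem}[{\cite[Sections 3 and 5]{AKW}}]\label{AKW}
The cells of the polar of $P_M$ which are dual to proper positive faces form a subcomplex $\B^+(M)$ of $\B(M)$. It is an $(r-2)$-sphere, and it is triangulated by the order complex of the proper nonempty positive flats.
\end{theorem}

In particular, every face containing a positive face is positive. To say that $\B^+(M)$ is \emph{dual to a polytope} $\Pi$ means that the poset of positive faces is isomorphic to the poset of nonempty faces of $\Pi$. In that case $\dim\Pi=r-1$ and the isomorphism preserves codimension.

Embed $V$ in $\R^E$ by the forms $\ell_e$, and write
\[
V=\Big\{y\in\R^E:\sum_e y_eg_e=0\Big\}
\]
for vectors $g_e$ spanning $\R^{n-r}$. These represent the dual matroid $N$, whose rank function we denote by $\rk$. The substitution $y_e=1-z_e$ carries $P_M$ to the matroid polytope $Q$ of $N$, and we use it to speak of positive faces of $Q$.

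Call the complement of a positive flat a \emph{support}; these are the supports of the nonnegative vectors of $V$. The positive faces of $Q$ are given by the equations $y(T)=\rk T$ for $T$ in a chain of supports. For a maximal chain $\emptyset=T_0\subset\dots\subset T_r=E$, each \emph{ear} $B_i=T_i\setminus T_{i-1}$ is a positive circuit of $N/T_{i-1}$. The corresponding minimal positive face is the product of simplices
\begin{equation}\label{ears}
\{y\in[0,1]^E:\ y(B_i)=|B_i|-1\text{ for all }i\}.
\end{equation}
It has dimension $n-r$. Its relative interior is given by $0<y_e<1$ for all $e$ in ears of size at least two.

We will also use the following facts \cite[Section 2]{FS}. The polytope of a matroid with $n$ elements and $c$ components has dimension $n-c$. For a connected matroid $N$, the facets are given by $y_e\ge0$ when $N\setminus e$ is connected, and by $y(T)\le\rk T$ when $T$ is a flat with both $N|T$ and $N/T$ connected.

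\section{Further theory of positive Bergman complexes}

This section contains two lemmas. The first produces polytopes dual to $\B^+(M)$, and the second constrains them.

\subsection{Sections of the matroid polytope}

The idea of realizing such complexes by sections comes from \cite{MPP}, where a nestohedron is cut by a linear space. We cut $Q$ instead.

\begin{lemma}\label{section}
Let $\Lambda\subset\aff Q$ be an affine subspace of dimension $r-1$. Suppose that, for each minimal positive face $\Phi$, the set $\Lambda\cap\aff\Phi$ is a single point $y_\Phi$ in the relative interior of $\Phi$. Then $\B^+(M)$ is dual to $\Lambda\cap Q$.
\end{lemma}

\begin{proof}
The spaces $\Lambda$ and $\aff\Phi$ have complementary dimensions in $\aff Q$, so they are transversal. Hence $y_\Phi$ is a vertex of $\Pi=\Lambda\cap Q$, and the faces of $\Pi$ through it correspond bijectively to the faces of $Q$ containing $\Phi$. These are all positive.

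An edge of $\Pi$ at $y_\Phi$ therefore comes from a cell of codimension one in the sphere $\B^+(M)$. That cell lies in a second maximal cell, dual to some $\Phi'$, so the edge ends at $y_{\Phi'}$. Since the graph of $\Pi$ is connected, every vertex is some $y_\Phi$. Thus intersecting with $\Lambda$ is an isomorphism from the positive faces of $Q$ to the nonempty faces of $\Pi$.
\end{proof}

\subsection{Relations among facets}

For each facet $u$ of $Q$, fix a \emph{slack function}: an affine function on $\aff Q$ which is nonnegative on $Q$ and vanishes there exactly on $u$. Let $U(\Phi)$ be the set of facets containing a face $\Phi$. A \emph{relation at $\Phi$} is a linear dependence $c\in\R^{U(\Phi)}$ among their slack functions. The relations at $\Phi$ form a space of dimension
\[
\delta(\Phi)=|U(\Phi)|-\codim\Phi .
\]

\begin{definition}
A \emph{triple} consists of three relations $c=c'+c''$ at a positive face $\Phi$ with $\delta(\Phi)=2$, such that
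\begin{itemize}
\item each facet in $U(\Phi)$ occurs in exactly two of them, and
\item any two of them share a pair of facets whose coefficients have opposite signs.
\end{itemize}
\end{definition}

Suppose now that $\B^+(M)$ is dual to a polytope $\Pi$. For each positive facet $u$ of $Q$, choose a slack function $f_u$ for the corresponding facet of $\Pi$.

\begin{lemma}\label{triple}
\begin{enumerate}
\item[(i)] If $c$ belongs to a triple, there are positive numbers $\lambda_u$, $u\in\supp c$, unique up to a common factor, with $\sum_u c_u\lambda_uf_u=0$.
\item[(ii)] For a given triple, these numbers can be chosen so that each facet receives the same number from both relations in which it occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c$ be any of the three relations, and let $X=U(\Phi)\setminus\supp c$. The other two agree up to sign on $X$, where they have coefficients of both signs. So there is a vector $(a_u)$, positive on $X$ and zero on $\supp c$, which is orthogonal to all relations at $\Phi$. Hence we can move from a relative interior point of $\Phi$ in a direction along which the slack functions grow at the rates $a_u$. This gives a face $\Phi'\supset\Phi$ with $U(\Phi')=\supp c$. It is positive, and $\delta(\Phi')=1$.

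The cell dual to $\Phi'$ is thus a $d$-polytope with $d+2$ vertices, whose Radon partition is given by the signs of $c$. The two parts are its minimal non-faces, so they are determined by its combinatorial type. The functions $f_u$, $u\in\supp c$, generate a cone over a polytope of the same type, namely a face of the polar of $\Pi$. Therefore they satisfy a unique dependence up to scale, and it has the signs of $c$.

(ii) Let $\tilde c,\tilde c',\tilde c''$ be the dependences given by (i). They lie in the space of dependences among the $f_u$ with $u\in U(\Phi)$, which has dimension $\delta(\Phi)=2$. Since their supports differ, $\tilde c=a\tilde c'+b\tilde c''$ for some $a,b$. A facet shared by $c$ and $c'$ shows that $a>0$, and likewise $b>0$. Rescale so that $a=b=1$, and compare coefficients.
\end{proof}

We call the $\lambda_u$ the \emph{weights} of $c$. They are constant exactly when $c$ \emph{holds on $\Pi$}, meaning that $\sum c_uf_u=0$. Multiplying $f_u$ by a positive number divides all weights at $u$ by that number.

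\section{The positive Bergman complex of a simplicial arrangement}

In this section we prove Theorem~\ref{T1}, and we take the hyperplanes to be distinct.

A \emph{tube} of a connected graph is a proper nonempty set of nodes inducing a connected subgraph. A \emph{tubing} is a set of tubes, any two of which are nested or have disconnected union. The graph associahedron is a polytope dual to the complex of tubings \cite{CD}. A set of proper connected flats of $M$ is \emph{nested} if any two or more pairwise incomparable members have disconnected join. By \cite[Theorem 5.3]{FS}, $\B(M)$ is the complex of nested sets if and only if $G/F$ is connected whenever $F\subset G$ are flats and $G$ is connected.

Localizations and restrictions of simplicial arrangements are simplicial. The next lemma is not new: see \cite[Section 3]{CM}, where $\Gamma_R$ is called the Coxeter graph, and compare \cite{DJS}. We include a proof for completeness.

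\begin{lemma}\label{simp}
Let $M$ come from a simplicial arrangement, not assumed irreducible.
\begin{enumerate}
\item[(i)] $M$ is connected if and only if $\Gamma_R$ is connected.
\item[(ii)] If $M$ is connected, so is $M/F$ for every flat $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be the set of walls of $R$. Their forms are a basis of $V^*$, and we use it to speak of the forms \emph{involving} a given wall.

(i) If $\Gamma_R$ is connected, then the basis $\Delta$ lies in one component of $M$, so $M$ is connected.

For the converse, first suppose that $k$ is an isolated node. The region across $k$ then has the same walls as $R$. So no hyperplane other than $k$ meets the set where $\ell_j>0$ for all $j\in\Delta\setminus k$, and therefore no other form involves $k$.

Now let $\Delta=\Delta_1\sqcup\Delta_2$ be a nontrivial partition with no edges between the parts, and cross a wall $i\in\Delta_1$. Each wall $j\ne i$ is replaced by a wall $j'$ in the flat spanned by $i$ and $j$, and $k'=k$ for $k\in\Delta_2$. Apply the previous paragraph to the localization at $\{i,j,k\}$, where $j\in\Delta_1$ and $k\in\Delta_2$. It shows that $j'$ and $k$ are not adjacent in the new graph, and neither are $i$ and $k$. So the new graph also splits into two parts, with the same spans as $\Delta_1$ and $\Delta_2$. By induction, each wall of each region lies in one of these two complementary subspaces. Hence $M$ is disconnected.

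(ii) By induction it suffices to contract one element $i$, and we may choose $R$ with $i\in\Delta$. The facet of $R$ on $i$ is a region of the restriction. In its graph $\Gamma'$, nodes $j,k\in\Delta\setminus i$ are adjacent when some form involves exactly $\{j,k\}$ or exactly $\{i,j,k\}$. So $\Gamma'$ contains $\Gamma_R\setminus i$.

Suppose that $j$ and $k$ are neighbors of $i$ in $\Gamma_R$, but are not adjacent in $\Gamma'$. In the chart $\ell_i=1$, the localization at $\{i,j,k\}$ then consists of two families of at least two parallel lines each. It has a quadrilateral region, which is impossible. Hence $\Gamma'$ is connected, and (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemma~\ref{simp}(ii), applied to the localization at each connected flat, verifies the criterion of \cite{FS}. So $\B(M)$ is the nested set complex.

The positive flats are the flats spanned by subsets of $\Delta$, so they are closed under joins. The barycenter of the simplex of a nested set has a flag consisting of joins of members of that set. Thus a simplex lies in $\B^+(M)$ exactly when its vertices are positive. By Lemma~\ref{simp}(i), the flat spanned by $J\subseteq\Delta$ is connected exactly when $J$ is connected in $\Gamma_R$. Hence the vertices of $\B^+(M)$ are the tubes, and its simplices are the tubings.
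\end{proof}

\section{Polytopal positive Bergman complexes}

We now prove Theorem~\ref{T2}, one part at a time.

\subsection{Simple regions}

\begin{definition}\label{split}
A positive flat $G$ is \emph{simplicial} if the corresponding face of $C_M$ is a simplicial cone. It is \emph{split} if $G=F'\cup F''$ for positive flats $F',F''$ of rank $r(G)-1$ whose intersection has rank $r(G)-2$. Otherwise it is \emph{unsplit}.
\end{definition}

If $R$ is a cone over a simple polytope, then every proper positive flat is simplicial. If moreover $E$ is split, then $C_M$ has only $r$ extreme rays, so $E$ is simplicial too. It is therefore enough to treat the general hypothesis in (a).

\begin{proof}[Proof of Theorem~\ref{T2}(a)]
Fix a generator for each extreme ray of $C_M$. For a positive flat $F$, let $p_F\in V^*$ be the sum of the generators in its face. This is a relative interior point of that face. Hence the flags of positive flats span a complete simplicial fan $\Sigma$ in $V^*/\R p_E$, which realizes the triangulation of Theorem~\ref{AKW}.

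For a large number $\lambda$, put
\[
h(F)=|F|+\sum_K\lambda^{r(K)},\qquad \sigma_F(x)=p_F(x)-h(F),
\]
where $K$ runs over the connected, non-simplicial positive flats contained in $F$. The components of a positive flat are positive, and both $p$ and $h$ are additive over components.

For a maximal flag $\F=(F_1\subset\dots\subset F_r=E)$, let $x_\F\in V$ be the unique common zero of the $\sigma_{F_j}$. All but one of the components of $F_j$ are components of $F_{j-1}$. So by induction, $\sigma_K(x_\F)=0$ for every component $K$ of every $F_j$.

Consider a wall of $\Sigma$. It separates a flag $\F$ containing three consecutive flats $F\subset F'\subset G$ from the flag in which $F'$ is replaced by $F''$. By \eqref{ears}, the two flags lie in the same coarse cell exactly when $G=F'\cup F''$. We claim that
\begin{equation}\label{wall}
\sigma_{F''}(x_\F)\ge0,\quad\text{with equality if and only if }G=F'\cup F''.
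\end{equation}

If $F'\setminus F$ and $F''\setminus F$ lie in different components of $G$, then $G=F'\cup F''$ and $\sigma_{F''}=\sigma_G+\sigma_F-\sigma_{F'}$, which vanishes at $x_\F$. Otherwise $G\setminus F$ lies in a single component $K$ of $G$. Intersecting all the flats with $K$ does not change the values of $\sigma$ at $x_\F$ for $F''$ or for the $F_j\subseteq G$. So we may assume that $G$ is connected.

If $G$ is simplicial, then $p_G+p_F=p_{F'}+p_{F''}$, and $h$ is cardinality on the faces of $G$. Hence
\[
\sigma_{F''}(x_\F)=|G|+|F|-|F'|-|F''|=|G\setminus(F'\cup F'')|,
\]
as required. If $G$ is not simplicial, it is unsplit, so $G\neq F'\cup F''$. We can write
\[
p_G=a'p_{F'}+a''p_{F''}+\sum_{F_j\subseteq F}a_jp_{F_j},
\]
where $a''>0$ and the coefficients do not depend on $\lambda$. Evaluating at $x_\F$ gives $a''\sigma_{F''}(x_\F)=\lambda^{r(G)}+O(\lambda^{r(G)-1})$, which is positive for large $\lambda$. This proves \eqref{wall}.

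A piecewise linear function on a complete fan is convex if it is convex across each wall. So by \eqref{wall}, the polytope
\[
\Pi=\{x\in V:\ \sigma_E(x)=0,\ \sigma_F(x)\ge0\text{ for all positive flats }F\}
\]
has as inner normal fan the fan obtained from $\Sigma$ by erasing the walls with $G=F'\cup F''$. Since coarse cells are convex, erasing the same walls gives the maximal cells of $\B^+(M)$. In both complexes every cell is an intersection of maximal cells, so they are isomorphic.
\end{proof}

\subsection{Cographic arrangements}

Let $D$ be a strongly connected digraph with node set $W$ and arc set $E$, and let $V$ be its space of circulations. Then $r=|E|-|W|+1$, and $Q$ is the spanning tree polytope of $D$. An \emph{arborescence rooted at $v$} is a spanning tree in which exactly one arc enters each node other than $v$. Let $\Arb_v$ be the convex hull of their indicator vectors. The recursion below is modelled on the cycle contraction in Edmonds' algorithm for optimum branchings \cite{Ed}.

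\begin{proof}[Proof of Theorem~\ref{T2}(b)]
Let $\pi\in\R^W$ be positive with sum $1$, and let $\mathrm{in}(v)$ be the set of arcs with head $v$. Define $\Lambda$ by the equations
\begin{equation}\label{in}
y(\mathrm{in}(v))=1-\pi_v\qquad(v\in W).
\end{equation}
It lies in $\aff Q$ and has dimension $r-1$.

Each ear $B_i$ is a directed cycle, possibly a loop, in the digraph obtained by contracting the earlier ears. We show that \eqref{in} and the equations $y(B_i)=|B_i|-1$ have a unique solution, and that $0<y_e<1$ on the ears which are not loops. We use induction on the number of ears, allowing loops in $D$. With no ears there is a single node, and nothing to prove.

Let $S$ be the node set of $B_1$. Contract $B_1$ to a node $s$, and put $\pi_s=\pi(S)$. Given that $y(B_1)=|S|-1$, the sum of the equations \eqref{in} over $v\in S$ is the equation \eqref{in} for $s$. By induction, $y$ is uniquely determined outside $B_1$ and has the required properties there. The arc of $B_1$ entering $v\in S$ must then have the value $1-q_v$, where
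\[
q_v=\pi_v+y(\mathrm{in}(v)\setminus B_1)>0 .
\]
The equation for $s$ says that $\sum_{v\in S}q_v=1$. So these values have sum $|S|-1$, and they lie strictly between $0$ and $1$ if $|S|\ge2$. This completes the induction, and Lemma~\ref{section} shows that $\B^+(M)$ is dual to $\Pi=\Lambda\cap Q$.

The vertex just computed is an affine function of $\pi$. When $\pi$ tends to the indicator vector of a node $v$, the recursion shows that it tends to an integer point of $Q$ satisfying \eqref{in}, that is, to an arborescence rooted at $v$. Thus $\Pi\subseteq\sum_v\pi_v\Arb_v$. The reverse inclusion is clear from \eqref{in}. Taking $\pi$ constant finishes the proof.
\end{proof}

\subsection{Small corank and small rank}

\begin{proof}[Proof of Theorem~\ref{T2}(c) and (d)]
For (c), rescale the forms so that the $g_e$ are unit vectors. We apply Lemma~\ref{section} to $\Lambda=V\cap\aff Q$. Ears of size one force $y_e=0$, so only the larger ears matter. If $n=r+1$, there is one such ear. It is a pair of opposite vectors, and both coordinates equal $1/2$.

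Let $n=r+2$. If the first ear has three elements, it is the only larger ear. Its coordinates are the side lengths of a nondegenerate triangle of perimeter $2$, so they lie strictly between $0$ and $1$.

Otherwise the first ear is a pair $\{e,e'\}$ with $g_{e'}=-g_e$. There is just one more ear of size greater than one, a pair $\{f,f'\}$ with $g_f$ and $g_{f'}$ on opposite sides of the line $\R g_e$. The conditions $y_f+y_{f'}=1$ and $y_fg_f+y_{f'}g_{f'}\in\R g_e$ determine $y_f,y_{f'}\in(0,1)$. This combination is an interior point of a chord of the unit circle, so it equals $ag_e$ with $|a|<1$. Then $y_e+y_{e'}=1$ and $y_{e'}-y_e=a$ determine $y_e,y_{e'}\in(0,1)$.

For (d), the complex $\B^+(M)$ is a polytopal complex homeomorphic to a sphere of dimension at most $2$. Every such complex is the boundary of a polytope, by Steinitz's theorem \cite[Lecture 4]{Zi}.
\end{proof}

\section{Non-polytopal positive Bergman complexes}

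Both examples in Theorem~\ref{T3} come from the Lawrence construction \cite[Section 6.6]{Zi}. In each case we first show that a polytope dual to $\B^+(M)$ must inherit the linear equations among the slack functions of $Q$. We then show that it has a face whose dimension is too small to accommodate them.

Let $(g_p)_{p\in I}$ represent a connected matroid $N_0$ with matroid polytope $Q_0$ and coordinates $Y_p$. Assume that all the inequalities $Y_p\ge0$ and $t_p:=1-Y_p\ge0$ define facets. Let $E=\{p^+,p^-:p\in I\}$ and $g_{p^\pm}=\pm g_p$, and define $V$, $R$ and $M$ from these vectors as in Section~\ref{S2}. Writing $Y_p=y_{p^+}+y_{p^-}$, we have
\[
Q=\{y\ge0:\ Y\in Q_0\}.
\]

The facets of $Q$ are those of $Q_0$, except that $Y_p\ge0$ is replaced by the two facets $y_{p^\pm}\ge0$. Any union of pairs $\{p^+,p^-\}$ is a support, so the preimage of every face of $Q_0$ is positive. The relations at this preimage are those at the face of $Q_0$, with $Y_p$ expanded. We may therefore look for triples in $Q_0$.

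Suppose from now on that $\B^+(M)$ is dual to a polytope $\Pi$. We use the same symbol for a facet, for its slack function on $Q$, and for the function $f_u$ on $\Pi$, which we are free to rescale. The facets $t_p,y_{p^+},y_{p^-}$ have no common point in $Q$, and hence none in $\Pi$. Thus $t_p+Y_p$ is strictly positive on $\Pi$.

\subsection{An example of corank three}

Let $I$ be the set of pairs $ij$ from $\{1,\dots,6\}$, and let $g_{ij}=(x-i)(x-j)$. This gives the arrangement of Theorem~\ref{T3}(a). The matroid $N_0$ is simple of rank $3$, and the five pairs containing $i$ form a line $L_i$. The facets of $Q_0$ are the $Y_p$, the $t_p$, and one for each line with at least three points. In particular $s_i=2-Y(L_i)$ defines a facet.

\begin{proposition}\label{rigidA}
The functions on $\Pi$ can be rescaled so that $\rho=t_p+Y_p$ is independent of $p$, and $Y(I)=3\rho$.
\end{proposition}

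\begin{proof}
For distinct $i,j,k$, consider the face of $Q_0$ where $t_{ij}=t_{jk}=s_i=0$. It is the tetrahedron on which $Y_{ij}=Y_{jk}=Y(L_i\setminus ij)=1$ and all other coordinates vanish, so it has codimension $11$. It lies on the facets $t_{ij},t_{jk},s_i,s_j$ and on nine facets $Y_p$. It lies on no others, since a line $L\ne L_i$ with $Y(L)=2$ throughout the face must contain both $ij$ and $jk$. Hence $\delta=2$, and the relations
\begin{align*}
\alpha_{ij}:&\quad s_i+s_j=t_{ij}+Y\big(I\setminus(L_i\cup L_j)\big),\\
\beta_{ijk}:&\quad t_{ij}+t_{jk}=s_j+Y\big(L_j\setminus\{ij,jk\}\big),\\
\gamma_{i,jk}:&\quad s_i+t_{jk}=Y\big(I\setminus(L_i\cup\{jk\})\big)
\end{align*}
form a triple, with $\gamma_{i,jk}=\alpha_{ij}+\beta_{ijk}$. Note that $\gamma_{i,jk}$ is symmetric in $j,k$, and that $\beta_{ijk}$ is symmetric in $i,k$.

Let $a_{ij}$ denote the weights of $\alpha_{ij}$. For $e\in\{p^+,p^-\}$ and distinct $i,j\notin p$, put
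\[
\mu(e,i)=a_{ij}(y_e)/a_{ij}(s_i).
\]
This does not depend on $j$. Indeed, by Lemma~\ref{triple}(ii), the values for $j$ and for $k$ both equal the corresponding ratio for $\gamma_{i,jk}$. It follows that
\[
a_{ij}(s_j)/a_{ij}(s_i)=\mu(e,i)/\mu(e,j).
\]
Any three indices avoid some pair $p$, so the product of these ratios around any triangle is $1$. We can therefore rescale the $s_i$ so that $a_{ij}(s_i)=a_{ij}(s_j)$ for all $i,j$. Now $\mu(e,i)$ depends only on $e$, and we rescale $y_e$ to make it $1$. After rescaling the $t_{ij}$, every $\alpha_{ij}$ holds on $\Pi$.

Comparing $\gamma_{i,jk}$ with both $\alpha_{ij}$ and $\alpha_{ik}$ shows that its weights are constant, except possibly at $t_{jk}$. By Lemma~\ref{triple}(ii), the weights of $\beta_{ijk}$ are then constant except possibly at $t_{jk}$. By symmetry they are also constant except possibly at $t_{ij}$. So every $\beta_{ijk}$ holds on $\Pi$.

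Put $\rho_p=t_p+Y_p$. The relation $\beta_{ijk}$ says that $\rho_{ij}+\rho_{jk}=s_j+Y(L_j)$, and the right side does not depend on $i$ or $k$. Hence all the $\rho_p$ are equal to one function $\rho$, and $s_j=2\rho-Y(L_j)$. Substituting into $\alpha_{ij}$ gives $Y(I)=3\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(a)]
Let $h_a=g_{a,a+1}$ for $1\le a\le5$, and let $h_6=-g_{16}$. These are, in cyclic order, the extreme rays of the hexagonal cone of quadratics which are nonnegative at $1,\dots,6$. Let $e_a\in E$ be the element with vector $(-1)^ah_a$, read the indices modulo $6$, and put $J=\{e_1,\dots,e_6\}$.

Any three of the $h_a$ are independent, and the dependence among any four has alternating signs. So each $C_a=J\setminus\{e_a,e_{a+1}\}$ is a support. So are the unions $J\setminus e_a=C_{a-1}\cup C_a$ and $J$. The faces of $Q$ defined by $C_a$, $J\setminus e_a$ and $J$ are the hypersimplices
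\[
\{y\in[0,1]^T:y(T)=3\}
\]
on these sets $T$. Their dimensions are $3$, $4$ and $5$, while $\dim Q=29$ and $\dim\Pi=26$. In $\Pi$ they therefore correspond to vertices $v_a$, edges $v_{a-1}v_a$, and a polygon $H$, which must be the hexagon $v_1\cdots v_6$.

On $H$ we have $y_e=0$ for $e\notin J$. Write $u_a=y_{e_a}$, so that $u_a$ vanishes on the edge $v_{a-1}v_a$. None of the six tetrahedra lies in a facet $t_p$, so every $t_p$ is strictly positive on $H$. By Proposition~\ref{rigidA},
\[
u_a<\rho\qquad\text{and}\qquad u_1+\dots+u_6=3\rho\qquad\text{on }H.
\]

Consider the affine function $\varphi=u_3+u_6-\rho$. It is negative at $v_2$, where $u_3=0$, and at $v_5$, where $u_6=0$. At $v_1$ it equals $2\rho-u_4-u_5>0$, and at $v_4$ it equals $2\rho-u_1-u_2>0$. Thus $\varphi$ is negative on the diagonal $v_2v_5$ and positive on the diagonal $v_1v_4$. These diagonals cross, which is a contradiction.
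\end{proof}

\subsection{A graphic example}

Now let $I$ be the edge set of $K_m$, on the node set $[m]$, and let $N_0$ be the dual of its graphic matroid. The space $V$ is parametrized, modulo constants, by $y_{p^+}=x_p-x_i$ and $y_{p^-}=x_p-x_j$ for $p=ij$. This gives the arrangement of Theorem~\ref{T3}(b), with $r=m+|I|-1$.

In the coordinates $t_p$, the polytope $Q_0$ is the spanning tree polytope of $K_m$. Write $t(X)$ for the sum of $t_p$ over the edges inside $X\subseteq[m]$, and $t(X,X')$ for the sum over the edges between $X$ and $X'$. The facets of $Q_0$ are the $t_p$ and the functions
\[
s_X=|X|-1-t(X)\qquad(2\le|X|\le m-1).
\]
Note that $s_p=Y_p$ for an edge $p$. We put $s_X=0$ if $|X|=1$ or $X=[m]$. For incomparable sets $A,B$ that intersect, we have the relation
\[
\rel{A,B}:\quad s_A+s_B=s_{A\cup B}+s_{A\cap B}+t(A\setminus B,B\setminus A).
\]

\begin{lemma}\label{graphtriple}
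Suppose that $C=A\cap B'$ is nonempty, $C\subsetneq A$, and $C\subsetneq B\subsetneq B'$. Then $\rel{A,B'}=\rel{A,B}+\rel{A\cup B,B'}$ is a triple.
\end{lemma}

\begin{proof}
Consider the face where $s_A=s_B=s_{B'}=0$. On it, $t_p$ vanishes for the $q$ edges between $A\setminus C$ and $B'\setminus C$. The face is the product of the spanning tree polytopes of
\[
K_C,\quad K_A/C,\quad K_B/C,\quad K_{B'}/B,\quad K_m/(A\cup B').
\]
We omit the first factor if $|C|=1$, and the last if $A\cup B'=[m]$. Each of the $k$ remaining factors has a connected matroid, so the codimension is $q+k-1$.

If $s_X$ vanishes on the face, then $X$ contains either all or none of the edges of each factor, and these edges connect $X$. So $X$ is a union of some of $C,A,B,B',[m]$. The facets containing the face are therefore the $q$ facets $t_p$ and the $k+1$ nonzero functions among $s_C$, $s_A$, $s_B$, $s_{B'}$, $s_{A\cup B}$, $s_{A\cup B'}$. Hence $\delta=2$. The other conditions can be read from the three relations.
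\end{proof}

\begin{proposition}\label{rigidB}
For $m\ge5$, the functions on $\Pi$ can be rescaled so that $\rho=t_p+Y_p$ is independent of $p$, and $\sum_{p\in I}t_p=(m-1)\rho$.
\end{proposition}

\begin{proof}
\emph{Step 1: four nodes.} Fix a set $Z$ of four nodes. For any labelling $Z=ijkv$, Lemma~\ref{graphtriple} gives the triple
\begin{align*}
\rel{iv,ijk}:&\quad Y_{iv}+s_{ijk}=s_Z+t_{jv}+t_{kv},\\
\rel{iv,ij}:&\quad Y_{iv}+Y_{ij}=s_{ijv}+t_{jv},\\
\rel{ijv,ijk}:&\quad s_{ijv}+s_{ijk}=s_Z+Y_{ij}+t_{kv}.
\end{align*}
Normalize the weights of the relations of the first and third kinds to be $1$ at $s_Z$. Then $\rel{ijv,ijk}$ and $\rel{ikv,ijk}$ have the same weight at $s_{ijk}$, since both agree with $\rel{iv,ijk}$. Thus each triangle has a well-defined weight in the six relations of the third kind. Each $t_p$ and each $y_{p^\pm}$ with $p\subset Z$ occurs in just one of these six. So we can rescale to make all six hold.

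Comparing with $\rel{ijv,ijk}$ and $\rel{ikv,ijk}$, we see that $\rel{iv,ijk}$ has weight $1$ at $t_{kv}$ and at $t_{jv}$. By Lemma~\ref{triple}(ii), $\rel{iv,ij}$ has equal weights at $y_{ij^\pm}$, $s_{ijv}$ and $t_{jv}$. Exchanging $j$ and $v$ gives the same for $y_{iv^\pm}$. So all the relations of the second kind inside $Z$ hold. They show that $t_p+Y_p=Y_{ij}+Y_{iv}+Y_{jv}-s_{ijv}$ for each edge $p$ of a triangle $ijv$.

\emph{Step 2: gluing.} The three relations of the second kind in a triangle $L$ all involve $s_L$. So the scaling of their ten functions which makes them hold is unique up to a common factor. Two triangles on an edge $p$ lie in a common set $Z$, so they induce proportional scalings of $(t_p,y_{p^+},y_{p^-})$. With these scalings, the functions $t_p+Y_p$ are proportional for adjacent edges, and hence for all edges. Normalize them to equal one function $\rho$. After rescaling the $s_L$, all relations $\rel{iv,ij}$ hold, and
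\begin{equation}\label{sX}
s_X=(|X|-1)\rho-t(X)
\end{equation}
for $|X|\le3$.

\emph{Step 3: larger sets.} Suppose that \eqref{sX} holds for all sets of size at most $|S|$, where $3\le|S|<m$. Choose distinct $i,j\in S$ and $v\notin S$. Apply Lemma~\ref{graphtriple} with $(A,B,B')=(S\setminus j,ij,ijv)$. The relation $\rel{S\setminus j,ij}$ holds by \eqref{sX}, so $\rel{ijv,S}$ has equal weights at $s_S$ and $y_{ij^\pm}$.

Next apply it with $(A,B,B')=(iv,ij,S)$. Since $\rel{iv,ij}$ holds, it follows that $\rel{iv,S}$ has equal weights at $s_S$, $y_{iv^\pm}$ and $t_{jv}$. This is true for every $j\in S\setminus i$. Hence
\[
s_S+Y_{iv}-t(v,S\setminus i)=|S|\rho-t(S\cup v)
\]
is a positive multiple of $s_{S\cup v}$. Rescaling gives \eqref{sX} for $S\cup v$. When $S\cup v=[m]$, this is the asserted equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}(b)]
Let $k=m-3\ge10$, and rename the nodes $a,b,c,1,\dots,k$. Let $D\cong K_{3,k}$ have the arcs $a\to j$, $b\to j$ and $j\to c$ for $j\in[k]$. For an arc $p=(u\to v)$, label the two elements over $p$ so that $y_{p^+}=x_p-x_u$ and $y_{p^-}=x_p-x_v$.

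Suppose that $x\in\R^m$ is weakly increasing along the arcs of $D$. Take $x_p=x_v$ for each arc $p=(u\to v)$, and take $x_p$ large for the other edges. This shows that
\[
T(x)=\{p^+,p^-:p\notin D\}\cup\{p^+:p=(u\to v)\in D,\ x_u<x_v\}
\]
is a support. Let $T_0$ and $T_1$ be the supports obtained when $x$ is constant and when $x$ is strictly increasing, respectively.

The chain $T_0\subset T_1$ defines the face of $Q$ where $t_p=0$ for $p\notin D$ and $y_{p^-}=0$ for $p\in D$. This is the product of the spanning tree polytope of $D$ with one segment for each edge outside $D$. It has dimension $|I|-1$, and hence codimension $|I|$. So the corresponding face $\Pi_0$ of $\Pi$ has dimension $r-1-|I|=k+1$.

Given $A\subseteq[k]$, take $x_b=-1$, take $x=0$ on $A\cup a$, and take $x=1$ on the other nodes. The arcs along which $x$ is constant form the forest
\[
F_A=\{aj:j\in A\}\cup\{jc:j\notin A\},
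\]
which has $k$ edges. It extends to a spanning tree of $D$, so $T(x)$ spans $N$. Thus $Y_p=0$ for all $p\in F_A$ on the positive face defined by $T_0\subset T(x)\subset T_1$. Choose a point $\xi_A$ in the corresponding face of $\Pi_0$.

By Proposition~\ref{rigidB}, at $\xi_A$ we have $t_p/\rho=1$ for $p\in F_A$, while the other ratios $t_p/\rho$ are nonnegative with sum $m-1-k=2$. Consider the projective map
\[
\tau=(t_{aj}/\rho,\ t_{bj}/\rho)_{j\in[k]}:\ \Pi_0\longrightarrow\R^k\times\R^k .
\]
We have shown that its image contains a point within $\ell_1$-distance $2$ of $(\mathbf 1_A,0)$ for every $A$. By symmetry the same is true of $(0,\mathbf 1_A)$.

The image of $\tau$ lies in an affine space of dimension at most $k+1$. So the linear functionals which are constant on it form a space $\Omega\subseteq\R^{2k}$ of dimension at least $k-1\ge9$. A vertex $w$ of the polytope $\Omega\cap[-1,1]^{2k}$ has at least $9$ coordinates equal to $\pm1$. By symmetry, we may assume that at least $5$ of them are among the $w_{aj}$. Put $A^\pm=\{j:w_{aj}=\pm1\}$. Then
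\[
|A^+|-2\ \le\ w\cdot\tau(\xi_{A^+})\ =\ w\cdot\tau(\xi_{A^-})\ \le\ -|A^-|+2 .
\]
Hence $|A^+|+|A^-|\le4$, which is a contradiction.
\end{proof}

\begin{remark}\label{open}
Theorems~\ref{T2}(c) and \ref{T3}(a) show that the least corank $n-r$ of a non-polytopal example is exactly $3$. For the least rank $r$, they and Theorem~\ref{T2}(d) show only that it lies between $5$ and $27$. We also do not know the least $m$ for which Theorem~\ref{T3}(b) holds. It is at least $5$, since $K_4$ is planar.
\end{remark}

\end{document}
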